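# A short proof of the optimal stopping theorem under G-expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that the value of an optimal stopping problem under $G$-expectation is the smallest $G$-supermartingale dominating the payoff, in discrete or continuous time and with finite or infinite horizon. Li also showed that the first contact time is optimal in discrete time, and that the continuous-time value solves a reflected $G$-BSDE. We give one short proof of all these statements, under slightly weaker hypotheses. The main tool is the truncation $\zeta\wedge n\kappa\uparrow\zeta 1_{\{\kappa>0\}}$. With one sign it gives optional sampling. With the other it turns the martingale condition of a reflected $G$-BSDE into optimality of the first contact time.

## 1. Introduction

### Previous results

The theorem is due to Li [Li, §§3–4], whose proof is the only one I know of the full statement. It is formulated with the extended conditional $G$-expectation of Hu and Peng [HP].

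There are related theorems in a pathwise framework. Ekren, Touzi and Zhang [ETZ] prove that the first contact time is optimal for bounded payoffs satisfying a uniform continuity condition. They use dynamic programming, regularity estimates for the value, and a Lusin-type approximation of hitting times. Nutz and Zhang [NZ] treat the game $\inf_\tau\sup_P$. They observe that the classical discrete recursion carries over to the conditional expectations that Nutz and van Handel [NvH] construct by measurable selection. Those theorems have different hypotheses and conclusions, and are neither used nor reproved here.

### What is new

We keep the classical outline: Snell's backward induction [Sn], followed by approximation on grids. The new contribution is to remove the substantial ingredients that [Li] adds to this outline.

| Step | Proof in [Li] | Proof here |
|---|---|---|
| Stopping a process | Lemma 2.15, proved by inner regularity of the capacity and a triple limit, then a further extension of the conditional expectation | Truncation with the plus sign |
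| Optimality with infinite horizon | Song's maximal inequality [So] | The $L^1$ contraction property |
| Identification with the reflected BSDE | Optimality is quoted from [LPS, Proposition 7.7], then the contact time is approximated by a double sequence | Optimality is proved from one pathwise inequality, by truncation with the minus sign |
| Essential supremum in continuous time | Deduced from the reflected BSDE | One rounding argument for all time sets, with no BSDE |

The proof also gives slightly more. With infinite horizon, the payoff need not be bounded below, and uniform integrability replaces the moment of order $\beta>1$. The contact time of the reflected BSDE is shown to be itself a $G$-stopping time.

The plus-sign argument adapts a known observation about bounded conditional risk measures: monotonicity and translation invariance imply locality (see [CDK]). Squeezing a variable between zero and an increment of a nonincreasing $G$-martingale is a device from the a priori estimates in [LPS].

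## 2. Setting and statement

### The conditional expectation

Let $B$ be the canonical process on the space $\Omega$ of continuous paths starting at $0$. Let $\hat{\mathbb E}=\sup_{P\in\mathcal P}E^P$ be the $G$-expectation and $c(A)=\sup_{P\in\mathcal P}P(A)$ its capacity. Relations between random variables hold quasi-surely, that is, outside a set of capacity zero.

Put $\|\xi\|=\hat{\mathbb E}|\xi|$, and let $\mathbb L^1$ be the space of Borel variables of finite norm. Norm limits preserve inequalities. If $\xi_n\to\xi$ quasi-surely, Fatou's lemma under each $P$ gives $\|\xi\|\le\sup_n\|\xi_n\|$.

We abbreviate the usual subsets of $\mathbb L^1$ as follows. A subscript $t$ denotes the same space built from paths up to time $t$.

| Here | In [Li] | Definition |
|---|---|---|
| $\mathcal C$ | $L^1_G$ | norm closure of the bounded Lipschitz cylinder functions |
| $\mathcal U$ | $L_G^{1^*}$ | decreasing limits of sequences in $\mathcal C$ |
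| $\mathcal H$ | $L_G^{*1}$ | $\mathcal U-\mathcal U$ |
| $\mathcal W$ | $L_G^{1^*_*}$ | increasing limits of sequences in $\mathcal U$ |
| $\mathcal D$ | $\bar L_G^{1^*_*}$ | norm closure of $\mathcal W$ |

The space $\mathcal C$ is a vector lattice, stable under multiplication by its bounded elements. Hence $\mathcal U$ is a convex cone stable under $\vee$ and $\wedge$. Since $(u-v)^+=u\vee v-v$, the space $\mathcal H$ and its closure $\overline{\mathcal H}$ are vector lattices. Also $\mathcal H\subset\mathcal W$, since $u-v_n\uparrow u-v$ when $v_n\downarrow v$. Thus $\overline{\mathcal H}\subset\mathcal D$.

Hu and Peng [HP] extend the conditional $G$-expectation $E_t:\mathcal C\to\mathcal C_t$ to a map $\mathcal D\to\mathcal D_t$ by taking the limits in the table. This extension is needed to state the theorem. We use only its basic rules.

- **(E1)** $E_t$ is monotone, subadditive and positively homogeneous.
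- **(E2)** $E_t[\eta+\xi]=\eta+E_t[\xi]$ for $\eta\in\mathcal D_t$ and $\xi\in\mathcal D$. Also $E_sE_t=E_s$ for $s\le t$, and $E_0=\hat{\mathbb E}$.
- **(E3)** If $\xi\in\mathbb L^1$ and either $\mathcal C\ni\xi_n\downarrow\xi$ or $\mathcal W\ni\xi_n\uparrow\xi$, then $\xi\in\mathcal W$ and $E_t[\xi_n]\to E_t[\xi]$ quasi-surely.

The decreasing case of (E3) is the definition of the extension. The increasing case reduces to the definition: if $\mathcal U\ni u_{n,k}\uparrow\xi_n$, then $\max_{n\le k}u_{n,k}$ is at most $\xi_k$ and increases to $\xi$.

For $\xi,\eta\in\overline{\mathcal H}$, rules (E1) and (E2) give
$$
|E_t[\xi]-E_t[\eta]|\le E_t[|\xi-\eta|],\qquad \|E_t[\xi]-E_t[\eta]\|\le\|\xi-\eta\|. \tag{1}
$$

A *$G$-supermartingale* is a process with $U_t\in\mathcal D_t$ and $E_s[U_t]\le U_s$ for $s\le t$. Equality defines a *$G$-martingale*. A *$G$-stopping time* is a finite random time $\tau\ge0$ with $1_{\{\tau\le s\}}\in\mathcal U_s$ for all $s\ge0$. An *essential supremum* is a least upper bound in the quasi-sure order.

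The space $S_G^p(0,T)$ is the completion of the processes $h(r,B_{t_1\wedge r},\dots,B_{t_k\wedge r})$, with $h$ bounded and Lipschitz, under the norm $(\hat{\mathbb E}\sup_r|U_r|^p)^{1/p}$. Its elements have continuous paths. Moreover,
$$
\Phi(U|_{[0,s]})\in\mathcal C_s\quad\text{if }U\in S^1_G(0,T),\ s\le T,\text{ and }\Phi\text{ is Lipschitz on }C[0,s]. \tag{2}
$$
Indeed, for a generating process this is a bounded continuous function of the path up to time $s$, and such functions lie in $\mathcal C_s$ [DHP]. The general case is a norm limit.

### The stopping problem

The time set $\mathbb T$ is $\{0,\dots,N\}$, $\mathbb N=\{0,1,\dots\}$, $[0,1]$ or $[0,\infty)$. Let $(X_t)_{t\in\mathbb T}$ be the payoff and put $X^*=\sup_t|X_t|$.

**Assumption (A).** In discrete time, $X_t\in\mathcal C_t$ for every $t$. In continuous time, $X\in S_G^1(0,m)$ for every positive integer $m\in\mathbb T$. In both cases, $\|(X^*-k)^+\|\to0$ as $k\to\infty$.

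For bounded $\mathbb T$ the last condition is automatic, by (E3) and $X^*\in\mathcal C$. For unbounded $\mathbb T$ it follows from Li's hypothesis that $\hat{\mathbb E}[(X^*)^\beta]<\infty$ for some $\beta>1$. So each of Li's Assumptions 3.1, 3.4, 4.1 and 4.7 implies (A).

As in [Li], let $\mathcal T_t$ be the set of $G$-stopping times $\tau\ge t$ with values in $\mathbb T$ such that $c(\tau>m)\to0$ as $m\to\infty$. Since $\|X^*1_A\|\le k\,c(A)+\|(X^*-k)^+\|$, we have $\|X^*\|<\infty$ and
$$
\|X^*1_{\{\tau>m\}}\|\longrightarrow0\qquad(\tau\in\mathcal T_t). \tag{3}
$$

A *grid* is a nonempty finite subset of $\mathbb T$, or all of $\mathbb T$ when $\mathbb T=\mathbb N$. We write $s'$ for the successor of $s$ in a grid. On a finite grid $F$, define
$$
V^F_{\max F}=X_{\max F},\qquad V^F_s=X_s\vee E_s[V^F_{s'}].
$$
For $n\ge1$ put
$$
F_n=\mathbb T\cap2^{-n}\mathbb N\cap[0,n],\qquad V^n=V^{F_n},\qquad \mathbb I=\bigcup_nF_n.
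$$
Thus $\mathbb I=\mathbb T$ in discrete time, and $\mathbb I$ is the set of dyadic times in continuous time.

For $\mathbb T=[0,1]$, a *solution of the reflected $G$-BSDE* with terminal value $X_1$, generator $0$ and obstacle $X$ is defined in [LPS] as follows. It consists of $Y,L\in S^\alpha_G(0,1)$ and an Itô integrand $Z\in H^\alpha_G(0,1)$, for some $\alpha>1$, such that:

- $L$ is continuous and nondecreasing, with $L_0=0$;
- $Y_t=X_1-\int_t^1Z\,dB+L_1-L_t$ and $Y_t\ge X_t$;
- $K_t=-\int_0^t(Y-X)\,dL$ is a $G$-martingale in the ordinary sense, so that $K_t\in\mathcal C_t$.

The only fact we need about the Itô integral is that $\int Z\,dB$ and its negative are $G$-martingales [P, So].

### Statement

**Theorem.** Assume (A).

**(a)** For $t\in\mathbb I$, the values $V^n_t$ increase to a limit $V_t\in\mathcal H_t$. The process $V$ is the smallest $G$-supermartingale on $\mathbb I$ dominating $X$.

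**(b)** For $t\in\mathbb I$, every $X_\tau$ with $\tau\in\mathcal T_t$ belongs to $\overline{\mathcal H}$, and
$$
V_t=\operatorname*{ess\,sup}_{\tau\in\mathcal T_t}E_t[X_\tau].
$$
In particular, $V_0=\sup_{\tau\in\mathcal T_0}\hat{\mathbb E}[X_\tau]$.

**(c)** In discrete time, $V_n=X_n\vee E_n[V_{n+1}]$ at every nonterminal $n$. For $j\in\mathbb T$ let $\tau_j=\inf\{n\ge j:V_n=X_n\}$. If $\mathbb T=\mathbb N$, assume as in [Li] that $c(\tau_j>m)\to0$. Then $\tau_j\in\mathcal T_j$ and $V_{n\wedge\tau_j}\in\mathcal H_n$ for all $n\in\mathbb T$. The process $(V_{n\wedge\tau_j})_{n\ge j}$ is a $G$-martingale, and $V_j=E_j[X_{\tau_j}]$.

**(d)** Let $\mathbb T=[0,1]$ and let $(Y,Z,L)$ solve the reflected $G$-BSDE. For every $t\in[0,1]$, the time $\rho_t=\inf\{s\ge t:Y_s=X_s\}$ belongs to $\mathcal T_t$, and
$$
Y_t=E_t[X_{\rho_t}]=\operatorname*{ess\,sup}_{\tau\in\mathcal T_t}E_t[X_\tau].
$$
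In particular, $Y=V$ on $\mathbb I$.

The theorem contains the following results of [Li].

| Time set | Results |
|---|---|
| $\{0,\dots,N\}$ | Theorem 3.2 |
| $\mathbb N$ | Propositions 3.5, 3.7 and 3.8 |
| $[0,1]$ | Propositions 4.2 and 4.3, Theorems 4.4 and 4.6, Remark 4.5 |
| $[0,\infty)$ | Proposition 4.8, Remark 4.9 |

The statement of [Li, Theorem 3.2] starts the stopped martingale at $n=0$, while its proof starts at $n=j$. The latter is the correct range, as the example $N=j=1$, $X_0=1$, $X_1=0$ shows.

## 3. Truncation and stopping

**Lemma 1 (truncation).** Let $\zeta,\kappa\ge0$.

- **(+)** If $\zeta,\kappa\in\mathcal H$, then $E_t[\zeta1_{\{\kappa>0\}}]=0$ on $\{E_t[\kappa]=0\}$.
- **(−)** If $\zeta,\kappa\in\mathcal C$, then $E_t[-\zeta1_{\{\kappa>0\}}]=0$ on $\{E_t[-\kappa]=0\}$.

*Proof.* The variables $\zeta_n=\zeta\wedge n\kappa$ increase to $\zeta1_{\{\kappa>0\}}$, and
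$$
0\le E_t[\zeta_n]\le nE_t[\kappa],\qquad 0\ge E_t[-\zeta_n]\ge nE_t[-\kappa].
$$
Apply (E3). ∎

To check that stopped variables lie in the right spaces, put $\mathcal S_s=\{\mu\ge0:-\mu\in\mathcal U_s\}$. These are the elements of $\mathbb L^1$ that are increasing limits of nonnegative $\mu_n\in\mathcal C_s$. By definition, a finite $\tau$ is a $G$-stopping time exactly when $1_{\{\tau>s\}}\in\mathcal S_s$ for all $s$. Since $1\wedge n\mu_n\uparrow1_{\{\mu>0\}}$,
$$
\mu\in\mathcal S_s\quad\Longrightarrow\quad 1_{\{\mu>0\}}\in\mathcal S_s. \tag{4}
$$

**Lemma 2.** Let $\tau$ be a $G$-stopping time, $J=1_{\{\tau>s\}}$, and $\xi\in\mathcal H_r$ with $r\ge s$. Then $J\xi\in\mathcal H_r$ and $E_s[J\xi]=JE_s[\xi]$.

*Proof.* Write $\xi=u-v$ with $u,v\in\mathcal U_r$, and choose $z\in\mathcal C_r$ above both. Then $\xi=(z-v)-(z-u)\in\mathcal S_r-\mathcal S_r$. Multiplying the increasing approximations shows that $J\mathcal S_r\subset\mathcal S_r$. Hence $J\xi\in\mathcal H_r$.

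By (E2), $E_s[J]=J$ and $E_s[1-J]=1-J$. Now (1) and Lemma 1(+), with $\kappa=J$ and $\kappa=1-J$, give
$$
\begin{aligned}
|E_s[J\xi]|&\le E_s[|\xi|J]=0&&\text{on }\{J=0\},\\
|E_s[J\xi]-E_s[\xi]|&\le E_s[|\xi|(1-J)]=0&&\text{on }\{J=1\}.
\end{aligned}
$$
This proves the identity. ∎

Suppose that $U_s\in\mathcal H_s$ on a grid $F$, and that the $G$-stopping time $\tau$ takes values in $F$. Then
$$
U_{s'\wedge\tau}=U_{s\wedge\tau}+1_{\{\tau>s\}}(U_{s'}-U_s).
$$
By Lemma 2, induction and (E2),
$$
U_{s\wedge\tau}\in\mathcal H_s,\qquad E_s[U_{s'\wedge\tau}]=U_{s\wedge\tau}-1_{\{\tau>s\}}\bigl(U_s-E_s[U_{s'}]\bigr). \tag{5}
$$
If $F$ is finite and $U$ is a $G$-supermartingale, iterating (5) gives optional sampling:
$$
E_t[U_\tau]\le U_t\qquad(t\in F,\ \tau\ge t). \tag{6}
$$

## 4. Finitely many times

**Lemma 3.** On a grid $F$, suppose that $U_s-X_s\in\mathcal S_s$ for all $s$, and that $U_s=X_s\vee E_s[U_{s'}]$ for nonterminal $s$. Let $t\in F$ and suppose that $\tau=\inf\{s\in F:s\ge t,\ U_s=X_s\}$ is finite. Then $\tau$ is a $G$-stopping time, and $(U_{s\wedge\tau})_{s\in F,\,s\ge t}$ is a $G$-martingale.

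*Proof.* For real $r\ge t$,
$$
\{\tau>r\}=\Bigl\{\min_{s\in F\cap[t,r]}(U_s-X_s)>0\Bigr\}.
$$
The minimum is in $\mathcal S_r$, so (4) shows that $\tau$ is a $G$-stopping time. For a nonterminal grid point $s\ge t$, on $\{\tau>s\}$ we have $U_s>X_s$ and hence $U_s=E_s[U_{s'}]$. The last term in (5) therefore vanishes. ∎

Let $F$ be a finite grid. By its definition, $V^F$ is a $G$-supermartingale dominating $X$, with $V^F_s\in\mathcal C_s$. It is the smallest one. Indeed, any other, say $U$, satisfies $U\ge V^F$ at the last time, and by backward induction
$$
U_s\ge X_s\vee E_s[U_{s'}]\ge X_s\vee E_s[V^F_{s'}]=V^F_s.
$$

For $t\in F$, let $\tau^F_t\le\max F$ be the first grid time $s\ge t$ with $V^F_s=X_s$. By Lemma 3, $\tau_t^F\in\mathcal T_t$, and $V^F$ stopped at $\tau^F_t$ is a $G$-martingale from time $t$ on. Together with (6), this gives
$$
E_t[X_\tau]\le E_t[V^F_\tau]\le V^F_t=E_t[X_{\tau^F_t}] \tag{7}
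$$
for every $G$-stopping time $\tau\ge t$ with values in $F$. The stopped variables lie in the required spaces by (5). This proves the theorem for $\mathbb T=\{0,\dots,N\}$.

## 5. Infinite horizon and continuous time

**Lemma 4 (rounding).** Let $t\in\mathbb T$ and $\tau\in\mathcal T_t$, and put $\tau^{(n)}=n\wedge(2^{-n}\lceil2^n\tau\rceil)$. Then $\tau^{(n)}$ is a $G$-stopping time with values in $F_n$, and $\tau^{(n)}\ge t$ for $n\ge t$. For every process $X$ satisfying (A), we have $X_\tau\in\overline{\mathcal H}$ and $E_t[X_{\tau^{(n)}}]\to E_t[X_\tau]$ in norm.

*Proof.* The event $\{\tau^{(n)}\le s\}$ equals $\{\tau\le2^{-n}\lfloor2^ns\rfloor\}$ for $s<n$, and equals $\Omega$ otherwise. So $\tau^{(n)}$ is a $G$-stopping time, and its range is as stated. For integers $1\le m\le n$,
$$
|X_{\tau^{(n)}}-X_\tau|\le w_{m,n}+2X^*1_{\{\tau>m\}},
$$
where
$$
w_{m,n}=\sup\{|X_r-X_s|:r,s\in\mathbb T\cap[0,m],\ |r-s|\le2^{-n}\}.
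$$
In discrete time $w_{m,n}=0$. In continuous time $w_{m,n}\in\mathcal C$ by (2), and $w_{m,n}\downarrow0$ as $n\to\infty$. Hence $\|w_{m,n}\|\to0$ by (E3).

Let $n\to\infty$ and then $m\to\infty$. By (3), $\|X_{\tau^{(n)}}-X_\tau\|\to0$. Since $X_{\tau^{(n)}}\in\mathcal H$ by (5), we get $X_\tau\in\overline{\mathcal H}$, and (1) finishes the proof. ∎

**Proof of (a).** If $F\subset F'$ are finite grids, the restriction of $V^{F'}$ to $F$ is a $G$-supermartingale dominating $X$. Hence $V^F\le V^{F'}$ on $F$. Thus $V^n_t$ increases to $V_t=\sup_FV^F_t$, where $F$ ranges over the finite subsets of $\mathbb I$ containing $t$. (In particular, $V$ agrees with the iterated limits used in [Li] on $[0,\infty)$.)

By (7) and (1), $\|V^n_t\|\le\|X^*\|$. Fatou's lemma gives $V_t\in\mathbb L^1$, so $V_t-X_t\in\mathcal S_t$ and $V_t\in\mathcal H_t$. The inequalities $E_s[V^n_t]\le V^n_s$ for $s\le t$ pass to the limit by (E3). Finally, a $G$-supermartingale on $\mathbb I$ that dominates $X$ dominates every $V^n$, and hence dominates $V$. ∎

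**Proof of (b).** For $\tau\in\mathcal T_t$ and large $n$, (7) gives $E_t[X_{\tau^{(n)}}]\le V^n_t\le V_t$. By Lemma 4, $E_t[X_\tau]\le V_t$.

Conversely, (7) shows that each $V^n_t$ belongs to the family $\{E_t[X_\tau]:\tau\in\mathcal T_t\}$. Any upper bound of this family therefore dominates the countable supremum $V_t=\sup_nV^n_t$. ∎

**Proof of (c).** Only $\mathbb T=\mathbb N$ remains. The recursion for $V^n$ passes to the limit by (E3). The hypothesis makes $\tau=\tau_j$ finite quasi-surely. So Lemma 3 and (5) give every assertion except the last, and they also give
$$
V_j=E_j[V_{m\wedge\tau}]\qquad(m\ge j).
$$

Put $J=1_{\{\tau>m\}}$. For $n\ge m$, (7) and Lemma 2 give $JV^n_m=E_m[JX_{\tau_m^{F_n}}]$. Hence $\|JV^n_m\|\le\|JX^*\|$ by (1), and $\|JV_m\|\le\|JX^*\|$ by Fatou's lemma. By (3),
$$
\|V_{m\wedge\tau}-X_\tau\|=\|J(V_m-X_\tau)\|\le2\|X^*1_{\{\tau>m\}}\|\longrightarrow0.
$$
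Now (1) yields $V_j=E_j[X_\tau]$. ∎

## 6. The reflected G-BSDE

**Proof of (d).** Fix $t\in[0,1]$ and put
$$
M_s=\int_0^sZ\,dB=Y_s-Y_0+L_s.
$$
The processes $-M$ and $Y=Y_0+M-L$ are $G$-supermartingales in $S^1_G(0,1)$, so both satisfy (A). For $\tau\in\mathcal T_t$, apply (6) to each of them at $\tau^{(n)}$ on the grid $F_n\cup\{t\}$. Lemma 4 then gives
$$
E_t[X_\tau]\le E_t[Y_\tau]\le Y_t,\qquad E_t[M_t-M_\tau]\le0. \tag{8}
$$

Write $\rho=\rho_t$. Since $Y_1=X_1$ and paths are continuous, $\rho\le1$ and $Y_\rho=X_\rho$. For $t\le s\le1$,
$$
\{\rho>s\}=\Bigl\{\min_{t\le r\le s}(Y_r-X_r)>0\Bigr\}.
$$
The minimum is a nonnegative element of $\mathcal C_s$ by (2). Hence $\rho\in\mathcal T_t$ by (4).

Now let
$$
\kappa=K_t-K_1=\int_t^1(Y-X)\,dL.
$$
Then $0\le\kappa\in\mathcal C$, and $E_t[-\kappa]=0$ because $K$ is a $G$-martingale. Since $Y-X>0$ on $[t,\rho)$ and $L$ is continuous, $L_\rho=L_t$ on $\{\kappa=0\}$. Therefore
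$$
Y_t-L_11_{\{\kappa>0\}}\ \le\ Y_t-(L_\rho-L_t)\ =\ X_\rho+(M_t-M_\rho).
$$

Apply $E_t$ to the two outer expressions. By (E2) and Lemma 1(−), the left one gives $Y_t$. By subadditivity and (8), the right one gives at most $E_t[X_\rho]$. Thus $Y_t\le E_t[X_\rho]$.

Together with (8), this shows that $Y_t$ is the essential supremum and that $\rho$ attains it. By (b), $Y=V$ on $\mathbb I$. ∎
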